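\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\gn}{\mathcal{G}_n}

\begin{document}

\title{A direct embedding of finite lamplighter groups into
nonsuperreflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ostrovskii and
Randrianantoanina that the groups $\bbZ_2\wr\bbZ_n$ embed into every
nonsuperreflexive Banach space with distortion bounded independently
of $n$. The embedding is given by one formula, whose coefficients
are the distances from subsets of a circle to the sides of a
circumscribed triangle. Its distortion is at most $76$ for every
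$n\ge2$. The only result quoted in the proof is the linear
characterization of superreflexivity due to James.
\end{abstract}

\section{Introduction}

The Ribe program asks for descriptions of local properties of Banach
spaces that mention only distances, see \cite{Nao12}. It began with
Bourgain's theorem \cite{Bou86} on superreflexivity and binary
trees, which is a description of the following kind.

\begin{definition}[{see \cite[Definition 1.1]{OR19}}]
A family of metric spaces is a set of {\it test spaces} for
superreflexivity if the Banach spaces into which its members embed
with a common bound on the distortion are exactly the
nonsuperreflexive ones.
\end{definition}

Besides binary trees, the examples include diamond and Laakso graphs
\cite{JS09} and their multibranching versions \cite{OR17}.
Ostrovskii and Randrianantoanina \cite{OR19} showed that the finite
lamplighter groups are another example. Their result strengthens the
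theorem of Naor and Peres \cite{NP08} that these groups embed into
$L_1$ with bounded distortion. The purpose of this paper is to give
a simpler proof of it.

The {\it lamplighter group} $\gn=\bbZ_2\wr\bbZ_n$ consists of the
pairs $(x,k)$, where $x\subseteq\bbZ_n$ is the set of lit lamps and
$k\in\bbZ_n$ is the position of the lamplighter. The product is
\[(x,k)(y,l)=(x\triangle(y+k),\,k+l).\]
Let $t=(\emptyset,1)$ and $a=(\{0\},0)$, and let $\rho$ be the
left-invariant word metric given by the generators $t$ and $ta$. We
have
\begin{equation}\label{E:Steps}
(x,k)\,t=(x,k+1),\qquad (x,k)\,ta=(x\triangle\{k+1\},k+1).
\end{equation}

The following is \cite[Theorem 1.3]{OR19}, with an explicit constant.

\begin{theorem}\label{T:Main}
Let $X$ be a nonsuperreflexive Banach space and let $n\ge2$. Then
$(\gn,\rho)$ embeds into $X$ with distortion at most $76$.
\end{theorem}

The earlier proofs pass through products of trees. They build on
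the description of $\bbZ_2\wr\bbZ$ as a horocyclic product
\cite{BW05,Woe05} and on the theorem of Stein and Taback \cite{ST13}
that this group embeds into a product of two trees. In \cite{OR19}
the group $\gn$ is covered by three pieces, each piece is embedded
into a product of two trees, and the three maps are extended to $\gn$
by the theory of Lipschitz retracts. The resulting product of six
trees is then embedded into $X$ by combining Bourgain's theorem with
Mazur's construction of basic sequences. Baudier, Motakis,
Schlumprecht and Zs\'ak \cite{BMSZ21} simplified the embedding into
two trees and extended the characterization to lamplighter graphs
over stars and roses.

The closest work is that of Gartland, Randrianantoanina and
Randrianarivony \cite[Theorem 1.3]{GRR26}, who obtain a second proof
from a much more general theorem. They compare the lamplighter
distance with the diameter of $\{k,l\}\cup(x\triangle y)$, and lift
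the coordinates of an embedding of the base space into
$\mathbb{R}^m$ to maps into the lamplighter space over $\mathbb{R}$.
They embed the latter space into a product of two $\mathbb{R}$-trees
by taking ultralimits in the Stein--Taback theorem. One more tree
accounts for the lamp at the lamplighter's position, and the
embeddability of finite products of trees into $X$ completes the
argument.

We define the map into $X$ at once, by formula \eqref{E:F} below.
The upper estimate is checked on a single step of the lamplighter,
and the lower estimate on a single coefficient. No theorem about
$\bbZ_2\wr\bbZ$, about trees or their products, or about extending or
lifting maps is needed.

Several of the ideas behind the formula are borrowed. Placing the
lamps on edges, and recording those on one side of the lamplighter,
comes from the horocyclic picture \cite{BW05,Woe05}. Vectors indexed
by the states of the lamps in a region away from the lamplighter also
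occur in \cite{NP08}. The use of linear coordinates on the base
space and the comparison of $\rho$ with a diameter appear in
\cite{GRR26}. Indexing the vectors of James by binary strings, so
that strings with a common beginning are consecutive, is Bourgain's
device for embedding trees \cite{Bou86}.

For completeness, in Section~\ref{S:Cor} we deduce the
characterization obtained in \cite{OR19}.

\begin{corollary}\label{C:Test}
The family $\{(\gn,\rho)\}_{n\ge2}$ is a set of test spaces for
superreflexivity. The same holds for the single space
$\bbZ_2\wr\bbZ$, with the word metric of any finite generating set.
\end{corollary}

\begin{remark}
As noted in \cite{OR19}, the theorem also holds for
$\bbZ_q\wr\bbZ_n$ with the generators $t,ta,\dots,ta^{q-1}$. The
proof below gives the constant $76$ for every $q\ge2$: use strings in
$q$ letters, take $N=3q^n$, and read $x\triangle z$ as the set of
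lamps at which the configurations $x$ and $z$ differ.
\end{remark}

\section{Proof of Theorem~\ref{T:Main}}

\subsection{Outline of the proof}

In Step 1 we define the embedding, in Step 2 we bound its Lipschitz
constant, and in the final step we prove the lower estimate. We
regard $X$ as a real space and use the following classical result,
which goes back to Pt\'ak \cite{Pta59} and James.

\begin{theorem}[{\cite{Jam64,Jam72}, see also
\cite[Chapter 11]{Pis16}}]\label{T:James}
Let $X$ be nonsuperreflexive, $0<\theta<1$ and $N\in\mathbb{N}$.
There are $u_1,\dots,u_N$ in the unit ball of $X$ and
$f_1,\dots,f_N$ in the unit ball of $X^*$ such that
$f_\alpha(u_\beta)=\theta$ for $\alpha\le\beta$ and
$f_\alpha(u_\beta)=0$ for $\alpha>\beta$.
\end{theorem}

Take $\theta=0.995$ and $N=3\cdot2^n$, and put
$v_\beta=u_\beta-u_{\beta-1}$, where $u_0=0$. Sums of consecutive
vectors $v_\beta$ telescope, and
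$f_\alpha(v_\beta)=\theta\delta_{\alpha\beta}$. Hence
\begin{align}
\Big\|\sum_{\beta\in I}v_\beta\Big\|&\le2
&&\text{for every interval }I\subseteq\{1,\dots,N\},\label{E:Int}\\
\Big\|\sum_{\beta=1}^N c_\beta v_\beta\Big\|&\ge
\theta\max_\beta|c_\beta|
&&\text{for all real }c_1,\dots,c_N.\label{E:Max}
\end{align}
These are the only properties of $X$ that we use.

\subsection{Step 1}

Draw $\bbZ_n$ as $n$ equally spaced points, in cyclic order, on a
circle $\Gamma$ of length $n$ in the Euclidean plane. They divide
$\Gamma$ into $n$ closed arcs of length $1$, which we call {\it
edges}. We identify lamp $j$ with the edge from $j-1$ to $j$, so
that sets of lamps become sets of edges. By \eqref{E:Steps}, a step
in the Cayley graph then has the following meaning: {\it the
lamplighter crosses one edge, in either direction, and may switch the
lamp on that edge}. For $(x,k)\in\gn$ let
\[K(x,k)=\{k\}\cup\bigcup_{e\in x}e\ \subseteq\ \Gamma.\]

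Circumscribe an equilateral triangle about $\Gamma$. For a point or
a nonempty closed subset $A$ of $\Gamma$, and for $i=1,2,3$, let
$h_i(A)$ be the Euclidean distance from $A$ to the line containing
the $i$-th side.

There are $N$ pairs $(i,z)$ with $i\in\{1,2,3\}$ and $z$ a set of
edges. We order them first by $i$. For a fixed $i$, we list the edges
$e$ in nondecreasing order of $h_i(e)$, write each $z$ as a string of
zeros and ones along this list, and order the strings
lexicographically. Using this order, we relabel $v_1,\dots,v_N$ as
$v_{i,z}$. The embedding is $F=F_1+F_2+F_3$, where
\begin{equation}\label{E:F}
F_i(x,k)=\sum_{z}h_i\big(K(x\triangle z,k)\big)\,v_{i,z}.
\end{equation}

\subsection{Step 2}

We show that each $F_i$ is $2$-Lipschitz, so that $F$ is
$6$-Lipschitz.

Fix $i$. For $r\ge0$, let $V(x,r)$ be the sum of the vectors
$v_{i,z}$ over all $z$ that agree with $x$ on the edges $e$ with
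$h_i(e)\le r$. These $z$ are the strings with a prescribed beginning,
so they are consecutive, and $\|V(x,r)\|\le2$ by \eqref{E:Int}. The
coefficient of $v_{i,z}$ in \eqref{E:F} exceeds $r$ exactly when
$r<h_i(k)$ and $v_{i,z}$ occurs in $V(x,r)$. Integrating over $r$, we
get
\[F_i(x,k)=\int_0^{h_i(k)}V(x,r)\,dr.\]

Suppose that $(y,l)$ is reached from $(x,k)$ by one step across an
edge $e$. Then $x$ and $y$ agree on all other edges, so
$V(x,r)=V(y,r)$ for $r<h_i(e)$. These parts of the two integrals
cancel, and therefore
\[\|F_i(x,k)-F_i(y,l)\|\le
2\big(h_i(k)-h_i(e)\big)+2\big(h_i(l)-h_i(e)\big)\le2.\]
The last inequality holds because $h_i$ is $1$-Lipschitz, and a point
of $e$ at which $h_i$ is smallest is joined to $k$ and to $l$ by arcs
of total length $1$.

\subsection{The final step of the proof of Theorem~\ref{T:Main}}

Let $(x,k),(y,l)\in\gn$. Let $p$ be a point of $K(x\triangle y,l)$
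farthest from $k$ in the arc-length metric of $\Gamma$, and let
$R\le n/2$ be its distance from $k$ in that metric. Then
\begin{equation}\label{E:Tour}
\rho((x,k),(y,l))\le4R.
\end{equation}
Indeed, it suffices to walk from $k$ to $l$ crossing every edge of
$x\triangle y$. If $R=n/2$, go once around $\Gamma$ and then to $l$.
Otherwise $p\in\bbZ_n$, so $R$ is an integer. In this case go $R$
steps in the direction away from $l$, then $2R$ steps in the opposite
direction, and then at most $R$ steps back to $l$.

The inner unit normals $\nu_1,\nu_2,\nu_3$ to the sides of the
triangle make angles of $120^\circ$ with each other, so one of them,
say $\nu_i$, satisfies $\langle\nu_i,k-p\rangle\ge\frac12|k-p|$. Here
$k-p$ is a vector in the plane. A chord is at least $2/\pi$ times as
long as the shorter arc that it subtends, so
\[h_i(k)-h_i(p)=\langle\nu_i,k-p\rangle\ge R/\pi.\]
The coefficient of $v_{i,x}$ in $F(x,k)$ is $h_i(k)$, and its
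coefficient in $F(y,l)$ is $h_i(K(x\triangle y,l))\le h_i(p)$. By
\eqref{E:Max} and \eqref{E:Tour},
\[\|F(x,k)-F(y,l)\|\ge\frac{\theta R}{\pi}
\ge\frac{\theta}{4\pi}\,\rho((x,k),(y,l)).\]
Together with Step 2, this shows that the distortion of $F$ is at
most $24\pi/\theta<76$. \qed

\section{Proof of Corollary~\ref{C:Test}}\label{S:Cor}

We argue as in \cite{OR19}, using two known results. First, if the
binary trees of all finite depths embed into a Banach space $X$ with
uniformly bounded distortions, then $X$ is nonsuperreflexive
\cite{Bou86}. Second, if the finite subsets of a locally finite
metric space embed into $X$ with uniformly bounded distortions, then
the whole space has a bilipschitz embedding into $X$ \cite{Ost12}.

For the finite groups it remains to find deep binary trees in $\gn$,
whose existence is known from \cite{LPP96}. Map a binary string
$(\varepsilon_1,\dots,\varepsilon_k)$ with $0\le k\le n/2$ to
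$(\{j:\varepsilon_j=1\},k)$. By \eqref{E:Steps}, neighbors in the
tree go to neighbors in $\gn$. Suppose that two strings have lengths
$k$ and $l$, and that their longest common beginning has length $m$.
Either $m\in\{k,l\}$, or their images differ at the lamp on the edge
from $m$ to $m+1$. In both cases the lamplighter has to visit $m$,
and so needs at least $(k-m)+(l-m)$ steps. Thus the binary tree of
depth $\lfloor n/2\rfloor$ embeds into $\gn$ isometrically.

For $\bbZ_2\wr\bbZ$ we may use the generators $t$ and $ta$, since
all finite generating sets give bilipschitz equivalent metrics. The
map above embeds the infinite binary tree isometrically into this
group, so a Banach space containing a bilipschitz copy of the group
is nonsuperreflexive. Conversely, reduction modulo $n$ is isometric
on a given finite subset of $\bbZ_2\wr\bbZ$ when $n$ is large,
because the shortest walks between the images are then confined to a
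fixed proper arc of the cycle. Theorem~\ref{T:Main} and \cite{Ost12}
now give a bilipschitz embedding of $\bbZ_2\wr\bbZ$ into every
nonsuperreflexive space. \qed

\end{document}
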